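\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title[A nonlinear elastic wave equation]{Determination of the parameters in a nonlinear elastic wave equation without geometric conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the displacement-to-traction map of an isotropic nonlinear elastic body, measured on any open part of the boundary, determines the Lam\'e parameters, the density and the three third order parameters. No geometric or genericity condition is needed, and uniqueness holds wherever \textit{S}-waves arrive within half the observation time. For data on the whole boundary and generic media we replace \textit{S}-waves by \textit{P}-waves, which gives the exact minimal observation time.
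\end{abstract}
\keywords{nonlinear elasticity, inverse boundary value problem, partial data, unique continuation, Gaussian beams}
\maketitle

\section{Introduction}
Consider an isotropic hyperelastic body occupying a bounded connected open set $\Omega\subset\mathbb{R}^3$ with smooth boundary. For a displacement $u$ we write $H=\nabla u$, with $H_{ij}=\partial_ju_i$, and $\varepsilon=\frac12(H+H^T)$. The stored energy $W(x,H)$ is smooth up to the boundary and has the expansion
\[
\begin{split}
W={}&\frac\lambda2(\tr\varepsilon)^2+\mu|\varepsilon|^2+\frac\lambda2(\tr\varepsilon)|H|^2+\mu\,\varepsilon:H^TH\\
&+\frac{\mathscr A}{3}\tr\varepsilon^3+\mathscr B(\tr\varepsilon)|\varepsilon|^2+\frac{\mathscr C}{3}(\tr\varepsilon)^3+\mathcal O(|H|^4).
\end{split}
\]
The stress $S=\partial_HW$ is therefore
\begin{equation}\label{stress}
\begin{split}
S(x,H)={}&S^L(x,H)+\lambda\left(\tfrac12|H|^2I+(\tr\varepsilon)H\right)+\mu(H^TH+2H\varepsilon)\\
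&+\mathscr A\varepsilon^2+\mathscr B\left(2(\tr\varepsilon)\varepsilon+|\varepsilon|^2I\right)+\mathscr C(\tr\varepsilon)^2I+\mathcal O(|H|^3),
\end{split}
\end{equation}
where $S^L=\lambda(\tr\varepsilon)I+2\mu\varepsilon$. This is the model of \cite{dHUW,UZ21,UZ24,UZ26}. The remainder is dropped in \cite{UZ24,UZ26}; here it may be arbitrary and unknown. A \emph{medium} consists of $W$ and a density $\rho$. Its \emph{six parameters} are $\lambda,\mu,\rho,\mathscr A,\mathscr B,\mathscr C\in C^\infty(\overline\Omega)$, and we always assume
\[
\rho>0,\quad\mu>0,\quad 3\lambda+2\mu>0\quad\text{on }\overline\Omega.
\]

The motion of the body is governed by
\begin{equation}\label{ibvp}
\begin{split}
&\rho\,\partial_t^2u-\nabla\cdot S(x,\nabla u)=0\quad\text{in }(0,T)\times\Omega,\\
&u=f\quad\text{on }(0,T)\times\partial\Omega,\qquad u|_{t=0}=\partial_tu|_{t=0}=0.
\end{split}
\end{equation}
This problem is well posed for smooth $f$ that vanish near $t=0$ and are small in $C^k$ for a large $k$ \cite{DH,dHUW}. Let $\Gamma\subset\partial\Omega$ be open and nonempty, and let $\nu$ be the outer unit normal. For such $f$ supported in $(0,T]\times\Gamma$ we define the displacement-to-traction map
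\[
\Lambda_{\Gamma,T}:f\mapsto S(x,\nabla u)\nu|_{(0,T)\times\Gamma}.
\]
The inverse problem is to find the six parameters from $\Lambda_{\Gamma,T}$.

The linearization of \eqref{ibvp} is the equation
\[
\mathcal Lu:=\rho\,\partial_t^2u-\nabla\cdot S^L(x,\nabla u)=0.
\]
It has the wavespeeds $c_P=\sqrt{(\lambda+2\mu)/\rho}$ and $c_S=\sqrt{\mu/\rho}<c_P$. For $\bullet=P,S$, let $g_\bullet=c_\bullet^{-2}\dd s^2$, and let $d_\bullet$ be the distance defined by the $g_\bullet$-lengths of paths in $\overline\Omega$. We compare two media and mark the objects of the second with a tilde. In particular, $d_P$ and $d_S$ refer to the first.

Our first result has no hypothesis on the domain, on the wavespeeds or on the nonlinearity.

\begin{theorem}\label{thm1}
Let $\Gamma\subset\partial\Omega$ be open and nonempty, and let $T>0$. If $\Lambda_{\Gamma,T}=\wt\Lambda_{\Gamma,T}$, then the six parameters of the two media agree in
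\[
\{x\in\Omega:d_S(x,\Gamma)<T/2\}.
\]
In particular they agree in $\overline\Omega$ if $T\ge2\sup_{x\in\Omega}d_S(x,\Gamma)$.
\end{theorem}

The most that one can hope for is the same statement with $d_P$ in place of $d_S$, because of the finite speed of propagation.

\begin{proposition}\label{sharp}
If two media coincide outside a closed ball $B\subset\Omega$ with $d_P(B,\Gamma)>T/2$, then $\Lambda_{\Gamma,T}f=\wt\Lambda_{\Gamma,T}f$ for all sufficiently small $f$.
\end{proposition}

Our second result reaches this limit for data on the whole boundary, under a generic condition on one of the two media. Put
\[
\mathscr D=\lambda+3\mu+\mathscr A+2\mathscr B.
\]

\begin{theorem}\label{thm2}
Suppose that $\mathscr D\neq0$ on a dense subset of $\Omega$. If $\Lambda_{\partial\Omega,T}=\wt\Lambda_{\partial\Omega,T}$, then the six parameters of the two media agree in
\[
\{x\in\Omega:d_P(x,\partial\Omega)<T/2\}.
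\]
Consequently $\Lambda_{\partial\Omega,T}$ determines the six parameters of such a medium in $\overline\Omega$ if and only if $T\ge2\sup_{x\in\Omega}d_P(x,\partial\Omega)$.
\end{theorem}

Both theorems allow trapped geodesics, conjugate points and a nonconvex boundary. We do not know whether $d_S$ can be replaced by $d_P$ when $\Gamma\neq\partial\Omega$, or when $\mathscr D$ vanishes on an open set. In the latter case the proof of Theorem \ref{thm2} fails because two \textit{P}-waves generate no \textit{S}-wave to leading order; see \eqref{PPS}.

For the linear equation, Rachele \cite{R1} determined the boundary jets of $\lambda,\mu,\rho$. The wavespeeds were recovered for simple metrics in \cite{R2} and under a convex foliation condition in \cite{SUV}, and the density was treated in \cite{R3,Bh,Z}. The boundary control method needs no such condition for scalar equations \cite{KKL}. For the Lam\'e system it is hindered by the presence of two speeds; see \cite{BL}. The static problem with full data was recently solved in \cite{OAI}; see also \cite{DD}. Diao, Dong, Durdiev and Zhou \cite{DDDZ} then proved that the linear data on the whole boundary determine $\lambda,\mu,\rho$, without geometric conditions, when $T$ exceeds twice the larger of the \textit{S}-wave filling times of the two media. Of the results in this paragraph we use only the boundary determination.

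The nonlinear problem was introduced by de Hoop, Uhlmann and Wang \cite{dHUW}. Uhlmann and Zhai \cite{UZ21,UZ24} determined the six parameters from full data under three assumptions: $\partial\Omega$ is strictly convex for $g_P$ and $g_S$, these metrics are simple or satisfy the foliation condition, and $T$ exceeds twice the length of the longest geodesic. The closest result to ours is their recent paper \cite{UZ26}. It assumes full data, the same bound on $T$, non-trapping metrics, a convex boundary and $\mathscr D\ne0$ everywhere. It recovers $\lambda,\mu,\rho,\mathscr A,\mathscr B$, and it recovers $\mathscr C$ on the closure of $\{\nabla(\mu^2/\rho)\neq0\}$. Theorem \ref{thm1} removes all of these restrictions, and for full data it needs at most half the time. Theorem \ref{thm2} also applies for times shorter than those in \cite{DDDZ}.

Both proofs look at a point $x_0$ where a ball touches the set on which the media differ. For Theorem \ref{thm1}, unique continuation moves the sources and receivers of the second order problem into this ball. A \textit{P}-wave and an \textit{S}-wave that leave the ball in nearly the same direction generate an \textit{S}-wave that comes back, so a neighborhood of $x_0$ can be probed with arbitrarily short rays. The parameter $\mathscr C$ does not enter this interaction, and we find it from the radiation stress of a single beam. For Theorem \ref{thm2} only \textit{P}-waves are fast enough. We let five of them interact, and read off the parameters from residues of the interaction amplitude.

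The use of higher order linearization and of wave interactions as artificial sources goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. For Gaussian beams in this setting see \cite{FO,LLPT}; in \cite{FLO} they are used to test whether rays intersect. The resonances among elastic waves are described in \cite{JK,dHUW}. The S-S-P amplitudes, and the observation that they determine the density, are from \cite{UZ24}. Moving data into a known region by unique continuation is familiar from the boundary control method. Radiation stress as a source is the principle of the parametric array \cite{We}, and the factorization of an amplitude at its poles is familiar from scattering theory.

Section \ref{beams} recalls Gaussian beams and compares the rays of two media. Section \ref{interaction} computes the interactions that we need. Theorem \ref{thm1} is proved in Section \ref{proof1}, and Theorem \ref{thm2} and Proposition \ref{sharp} in Section \ref{proof2}. Throughout, $t_0=T/2$.

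\section{Gaussian beams}\label{beams}
\subsection{Rays and beams}
For a space-time covector $\zeta=(\tau,\xi)$ put $Q_\bullet(\zeta)=\tau^2-c_\bullet^2|\xi|^2$. A nonzero real $\zeta$ is \emph{$\bullet$-null} if $Q_\bullet(\zeta)=0$. It then has the form
\begin{equation}\label{null}
\zeta=\omega(-1,\theta/c_\bullet),
\end{equation}
with \emph{frequency} $\omega\neq0$ and \emph{direction} $\theta\in\mathbb S^2$. The sum of two \textit{P}-null covectors is a zero of $Q_P$ exactly when their directions are equal.

For a large parameter $\varrho$ we have
\[
\mathcal L(e^{\ii\varrho\varphi}\mathbf a)=e^{\ii\varrho\varphi}\left((\ii\varrho)^2\rho E(\dd\varphi)\mathbf a+\mathcal O(\varrho)\right),
\]
where
\begin{equation}\label{symbol}
E(\zeta)=Q_SI-(c_P^2-c_S^2)\xi\otimes\xi,\qquad
E(\zeta)^{-1}=\frac1{Q_S}\left(I+\frac{c_P^2-c_S^2}{Q_P}\,\xi\otimes\xi\right).
\end{equation}
At an \textit{S}-null covector, $Q_SE^{-1}$ is continuous and equals the orthogonal projection onto $\xi^\perp$. At a \textit{P}-null covector, $Q_PE^{-1}$ is continuous and equals the orthogonal projection onto $\mathbb R\xi$.

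A \emph{ray} of type $\bullet$ is a curve $\vartheta(t)=(t,\gamma(t))$, where $\gamma$ is a unit speed geodesic of $g_\bullet$. Its direction is $\theta=\dot\gamma/c_\bullet$, and a choice of frequency defines a covector \eqref{null} along it. A \emph{polarization} is a real unit vector $\alpha$, with $\alpha=\theta$ for type $P$ and $\alpha\perp\theta$ for type $S$. We quote the construction of elastic Gaussian beams from \cite{UZ21} and \cite[Section 2]{UZ24}.

\begin{lemma}\label{GB}
Fix a compact segment $\vartheta$ of a ray, a frequency, a polarization at one point, and integers $k,M$. There is a function
\[
U=e^{\ii\varrho\varphi}\sum_{l=0}^N\varrho^{-l}\mathbf a_l,
\]
supported in any prescribed neighborhood of $\vartheta$, with the following properties.
\begin{enumerate}
\item $\|\mathcal LU\|_{H^k}=\mathcal O(\varrho^{-M})$ on the time interval of $\vartheta$.
\item $\varphi=0$ and $\dd\varphi=\zeta$ on $\vartheta$, and $\Im\varphi\ge c|x-\gamma(t)|^2$ on $\supp U$ for some $c>0$.
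\item $\mathbf a_0=\rho^{-1/2}h\alpha$ on $\vartheta$, where $h$ is a nowhere vanishing complex function and $c_\bullet\alpha$ is $g_\bullet$-parallel along $\gamma$.
\end{enumerate}
The Taylor coefficients of $\varphi$ and $\mathbf a_l$ on $\vartheta$ are obtained from data at one time by solving ordinary differential and algebraic equations along $\vartheta$. The equations for $\varphi$ and $h$ involve no parameter other than $c_\bullet$.
\end{lemma}

We take $\varphi$ and the $\mathbf a_l$ to be polynomials in $x-\gamma(t)$, the latter multiplied by a cutoff. The integers $k$ and $M$ are always chosen large enough.

\subsection{Rays in two media}\label{twins}
Suppose that $\lambda,\mu,\rho$ agree with $\wt\lambda,\wt\mu,\wt\rho$ in an open Euclidean ball $B$, and that all of them are smooth near $\overline B$. Let $x_0\in\partial B$, and let $\mathbf n$ be the outer unit normal of $B$ at $x_0$. Choose successively a small $\delta>0$, a small neighborhood $\Theta\subset\mathbb S^2$ of $\mathbf n$, and a small ball $Y$ centered at $x_0$.

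A ray through $(t_0,y)$, $y\in Y$, is \emph{incoming} if its direction there lies in $\Theta$. Since it is transversal to $\partial B$, it lies over $B$ for $t_0-\delta\le t\le t_0-\delta/2$. If $y\in\overline B$, it lies over $B$ for $t_0-\delta\le t<t_0$. Its \emph{twin} is the ray of the second medium, of the same type, that coincides with it on $[t_0-\delta,t_0-\delta/2]$. By Lemma \ref{GB}, a beam along an incoming ray has a twin beam along the twin ray, and the two beams coincide on this time interval. \emph{Outgoing} rays have directions in $-\Theta$, and their twins are defined in the same way using $[t_0+\delta/2,t_0+\delta]$.

We take $\delta$ so small that, in either medium, two rays through $(t_0,x_0)$ with different velocities do not meet again for $|t-t_0|\le\delta$.

\begin{lemma}\label{rigid}
Fix two types, possibly equal, with speeds $c_1,c_2$. Fix $\theta_1^*,\theta_2^*\in\Theta$ such that $\theta_1^*\cdot\theta_2^*$ is different from $c_1/c_2$ and $c_2/c_1$ at $x_0$. Consider the incoming rays of these types through $(t_0,y)$ with directions $\theta_1,\theta_2$. Suppose that their twins meet during $[t_0-\delta,t_0+\delta]$, for a dense set of $(y,\theta_1,\theta_2)$ in a neighborhood of $(x_0,\theta_1^*,\theta_2^*)$. Then $c_1=\wt c_1$ and $c_2=\wt c_2$ near $x_0$.
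\end{lemma}

\begin{proof}
Let $\wt\gamma_j$ be the twin geodesics. Put $\wt\xi_j=\wt c_j^{-2}\dot{\wt\gamma}_j$ and $\xi_j=\theta_j/c_j(y)$. For the parameters $(x_0,\theta_1^*,\theta_2^*)$ the twins agree with the original rays up to time $t_0$. Hence, at that time,
\begin{equation}\label{noncher}
\wt\xi_1\cdot\dot{\wt\gamma}_2\neq1,\qquad\wt\xi_2\cdot\dot{\wt\gamma}_1\neq1.
\end{equation}
Since $\wt\xi_j\cdot\dot{\wt\gamma}_j=1$, the velocities differ, and these two twins meet only at time $t_0$.

Restrict the parameters to a small connected product neighborhood $Y\times\Theta_1\times\Theta_2$. Meeting is a closed condition, so the twins meet for all parameters, at a time $t_*$ close to $t_0$. Apply the implicit function theorem to the component of $\wt\gamma_1-\wt\gamma_2$ along the difference of the velocities. It shows that $t_*$ is unique and smooth in the parameters. So is the meeting point $\Phi=\wt\gamma_j(t_*)$, and \eqref{noncher} persists at $t_*$.

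In a family of unit speed geodesics, the inner product of the velocity with the variation field is constant in time. We use this for the original rays between $t_0$ and $t_0-\delta$, and for the twins between $t_0-\delta$ and $t_*$. This gives an identity of one-forms on the parameter space:
\begin{equation}\label{oneform}
\wt\xi_j(t_*)\cdot\dd\Phi-\dd t_*=\xi_j\cdot\dd y,\qquad j=1,2.
\end{equation}
If only $\theta_2$ varies, then $\wt\gamma_1$ is fixed and $\dd\Phi=\dot{\wt\gamma}_1\dd t_*$. By \eqref{oneform} with $j=2$ and \eqref{noncher}, we get $\dd t_*=0$ and $\dd\Phi=0$. The same holds if only $\theta_1$ varies. Thus $t_*$ and $\Phi$ depend on $y$ alone, and
\[
D\Phi^T\wt\xi_j(t_*)=\xi_j+\nabla t_*.
\]

Fix $y$ and vary $\theta_j$. The right side fills an open piece of the sphere with center $\nabla t_*$ and radius $1/c_j(y)$. The left side lies in the image under $D\Phi^T$ of the sphere with center $0$ and radius $1/\wt c_j(\Phi(y))$. So $D\Phi$ is invertible, and this image is an ellipsoid that coincides with the first sphere. It follows that $\nabla t_*=0$ and
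\[
\Phi^*(\wt c_j^{-2}\dd s^2)=c_j^{-2}\dd s^2.
\]
In particular $\Phi$ is conformal, and by Liouville's theorem it is real analytic on $Y$. For $y\in B\cap Y$ the twins agree with the original rays up to time $t_0$, so $\Phi(y)=y$. Therefore $\Phi$ is the identity, and $c_j=\wt c_j$ on $Y$.
\end{proof}

We will use two further facts. First, the argument for the uniqueness of $t_*$ shows that two rays or two twins, with parameters near those of Lemma \ref{rigid}, meet at most once during $[t_0-\delta,t_0+\delta]$. Second, suppose that $c_\bullet=\wt c_\bullet$ near $x_0$ and that $y$ is close to $x_0$. Then an incoming or outgoing beam of type $\bullet$ and its twin have the same ray, and the same $\varphi$, $h$ and $\alpha$, near $(t_0,y)$.

\section{Interaction of Gaussian beams}\label{interaction}
\subsection{Higher order linearization}
Let $G_k=\partial_H^kS(x,0)$ and $G=G_2$. The trilinear form $\mathcal G(H_1,H_2,H_3)=G(H_1,H_2):H_3$ is the third derivative of $W$ at $H=0$. It is symmetric, and
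\begin{equation}\label{trilinear}
\begin{split}
\mathcal G={}&\sum_{\text{cyclic}}\left(\lambda(\tr\varepsilon_1)H_2:H_3+2\mu\,\varepsilon_1:H_2^TH_3+2\mathscr B(\tr\varepsilon_1)\varepsilon_2:\varepsilon_3\right)\\
&+2\mathscr A\tr(\varepsilon_1\varepsilon_2\varepsilon_3)+2\mathscr C\tr\varepsilon_1\tr\varepsilon_2\tr\varepsilon_3.
\end{split}
\end{equation}
For symmetric matrices, \eqref{stress} gives
\begin{equation}\label{Gsym}
\begin{split}
G(\varepsilon_1,\varepsilon_2)={}&(3\mu+\mathscr A)(\varepsilon_1\varepsilon_2+\varepsilon_2\varepsilon_1)+2\mathscr C(\tr\varepsilon_1)(\tr\varepsilon_2)I\\
&+(\lambda+2\mathscr B)\left((\tr\varepsilon_1)\varepsilon_2+(\tr\varepsilon_2)\varepsilon_1+(\varepsilon_1:\varepsilon_2)I\right).
\end{split}
\end{equation}
Given matrices $H^J$ indexed by the nonempty subsets of $\{1,\dots,m\}$, put
\[
\mathcal N^J(H)=\sum G_k(H^{J_1},\dots,H^{J_k}),
\]
where the sum is over the partitions of $J$ into $k\ge2$ nonempty sets.

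Let $u_\epsilon$ solve \eqref{ibvp} with $f=\epsilon_1f_1+\dots+\epsilon_mf_m$. Treating the nonlinear terms as a source for $\mathcal L$ and iterating the energy estimates gives an expansion of $u_\epsilon$ in $\epsilon$ to any order. Let $u^J$ be the coefficient of $\prod_{j\in J}\epsilon_j$. Then $u^j:=u^{\{j\}}$ solves $\mathcal Lu^j=0$ with boundary value $f_j$ and zero initial data. For $|J|\ge2$,
\begin{equation}\label{hier}
\mathcal Lu^J=\nabla\cdot\mathcal N^J(\nabla u),
\end{equation}
with zero initial and boundary data.

Let $u^0$ solve $\mathcal Lu^0=0$, vanish near $t=T$, and have boundary value $f_0$ supported in $[0,T)\times\Gamma$. Multiply \eqref{hier} by $u^0$ and integrate by parts. For $m\ge2$ we obtain
\begin{equation}\label{identity}
\begin{split}
&\int_0^T\!\!\int_\Gamma\partial_{\epsilon_1}\cdots\partial_{\epsilon_m}\Lambda_{\Gamma,T}(f)\big|_{\epsilon=0}\cdot f_0\,\dd S\,\dd t\\
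&\qquad=\mathcal I:=\int_0^T\!\!\int_\Omega\mathcal N^{\{1,\dots,m\}}(\nabla u):\nabla u^0\,\dd x\,\dd t.
\end{split}
\end{equation}
Thus $\Lambda_{\Gamma,T}=\wt\Lambda_{\Gamma,T}$ implies $\mathcal I=\wt{\mathcal I}$. By multilinearity we may use complex data. For $m=2$ the integrand is $\mathcal G(\nabla u^1,\nabla u^2,\nabla u^0)$.

\subsection{The interaction amplitude}
Let $m=2$ or $4$. Let $\zeta_0,\dots,\zeta_m$ be null covectors at $y$ with sum zero and with polarizations $\alpha_j$. Write $\zeta_J=(\tau_J,\xi_J)=\sum_{j\in J}\zeta_j$. Set $b_j=\alpha_j$ and, for $2\le|J|<m$,
\begin{equation}\label{bJ}
b_J=\rho^{-1}E(\zeta_J)^{-1}\mathcal N^J(b\otimes\xi)\,\xi_J,
\end{equation}
where $b\otimes\xi$ stands for the family $(b_J\otimes\xi_J)$. When the inverses exist, we define
\begin{equation}\label{amp}
\mathcal M=\rho^{-(m+1)/2}\,\mathcal N^{\{1,\dots,m\}}(b\otimes\xi):(\alpha_0\otimes\xi_0).
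\end{equation}

Let $U^0,\dots,U^m$ be Gaussian beams along rays $\vartheta_j$ with phases $\varphi_j$, and put $\varphi_J=\sum_{j\in J}\varphi_j$. Let $\chi_j(t)$ be cutoff functions equal to $1$ near $t_0$. Suppose that
\begin{equation}\label{approx}
u^j=\chi_jU^j+\mathcal O(\varrho^{-M})\quad\text{in }H^k(I\times\Omega),\qquad j=0,\dots,m,
\end{equation}
where $I$ is a time interval such that $u^1,\dots,u^m$ vanish before $I$ and $u^0$ vanishes after $I$. Define $u^J$ by \eqref{hier} and $\mathcal I$ by the last integral in \eqref{identity}. If $m=4$, we also assume:
\begin{itemize}
\item[(N)] for $J\subset\{1,2,3,4\}$ with $|J|=2,3$, the set $\bigcap_{j\in J}\supp(\chi_jU^j)$ is a compact subset of $I\times\Omega$ on which $E(\dd\varphi_J)$ is invertible.
\end{itemize}

\begin{lemma}\label{asym}
Under these assumptions the following hold as $\varrho\to\infty$.
\begin{enumerate}
\item If $U^1$ and $U^2$ have disjoint supports, then $\varrho^{1-m}\mathcal I\to0$.
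\item Suppose that all the rays pass through $q=(t_0,y)$, $y\in\Omega$, and that their covectors there have sum zero. Suppose also that $\vartheta_1$ and $\vartheta_2$ meet only at $q$, with different velocities. Then $\varrho^{1-m}\mathcal I\to C\mathcal M$, where $C\neq0$ depends only on the phases near $q$ and on the values $h_j(t_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Absorb $\chi_j$ into $U^j$. For $2\le|J|<m$ we construct, by induction on $|J|$,
\[
U^J=(\ii\varrho)^{|J|-1}e^{\ii\varrho\varphi_J}\sum_{l=0}^N\varrho^{-l}\mathbf a^J_l,
\qquad\supp\mathbf a_l^J\subset\bigcap_{j\in J}\supp U^j.
\]
The function $\nabla\cdot\mathcal N^J(\nabla U)$ is $e^{\ii\varrho\varphi_J}$ times a Laurent polynomial in $\varrho$ of degree at most $|J|+1$, whose coefficients are supported in this intersection. By (N), matching powers of $\varrho$ in \eqref{hier} determines the $\mathbf a^J_l$ one after another by inverting $\rho E(\dd\varphi_J)$. Since $|e^{\ii\varrho\varphi_J}|\le1$, the error in \eqref{hier} can be made smaller than any given power of $\varrho$. The energy estimates then give the same for $u^J-U^J$. In case (2), the leading equation gives
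\[
\mathbf a_0^J(q)=\rho^{-|J|/2}b_J\prod_{j\in J}h_j(t_0).
\]

It follows that
\[
\mathcal I=(\ii\varrho)^{m+1}\int_I\int_\Omega e^{\ii\varrho\Psi}\left(a+\mathcal O(\varrho^{-1})\right)\dd x\,\dd t+o(1),\qquad\Psi=\sum_{j=0}^m\varphi_j,
\]
with an integrand supported in $\bigcap_j\supp U^j$. This proves (1).

In case (2), $a(q)=\mathcal M\prod_jh_j(t_0)$, and $\Psi$ and $\dd\Psi$ vanish at $q$. Since $|\gamma_1(t)-\gamma_2(t)|\ge c|t-t_0|$, we have $\Im\Psi\ge c|(t,x)-q|^2$ on the support. Substitute $(t,x)=q+\varrho^{-1/2}z$ and use dominated convergence. The Gaussian integral $\int_{\mathbb R^4}e^{\ii\Psi''(q)z\cdot z/2}\dd z$ is nonzero, which proves (2).
\end{proof}

\subsection{S-S-P waves}\label{SSP}
Fix a point and put $\kappa=c_S/c_P\in(0,1)$. For $\theta,e\in\mathbb S^2$ let
\begin{equation}\label{triple}
\omega=\frac{1-\kappa^2}{2(1-\kappa\,\theta\cdot e)}\in(0,1),\qquad e'=\frac{\kappa\theta-\omega e}{1-\omega}.
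\end{equation}
Then $|e'|=1$. The \textit{P}-null covector with frequency $-1$ and direction $\theta$, and the \textit{S}-null covectors with frequencies $\omega,1-\omega$ and directions $e,e'$, have sum zero. We call them a \emph{resonant triple}. Note that $\theta=e$ gives $e'=-e$.

Put $s=e\cdot e'$. Taking inner products of $\kappa\theta=\omega e+(1-\omega)e'$ with itself, $e$ and $e'$, we find
\[
2\omega(1-\omega)(1-s)=1-\kappa^2,\qquad(\theta\cdot e)(\theta\cdot e')=\frac{(1+\kappa^2)s+1-\kappa^2}{2\kappa^2}.
\]
In particular $s$ is a nonconstant analytic function of $\theta\cdot e$.

Assume $\theta\neq\pm e$. We evaluate $\mathcal G(\theta\otimes\theta,\alpha\otimes e,\alpha'\otimes e')$ for two choices of polarizations, as in \cite{UZ24}. First let $\alpha,\alpha'$ be obtained from $e,e'$ by the same rotation through $\pi/2$ in the plane of the triple. The coefficients of $\lambda,\mu,\mathscr A,\mathscr B,\mathscr C$ in \eqref{trilinear} are then $s^2$, $3s^2-1$, $s^2-\frac12$, $2s^2-1$ and $0$, so the value is
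\begin{equation}\label{Gpar}
\mathcal G_\parallel=(\lambda+\mu)s^2+\left(\mu+\mathscr B+\tfrac12\mathscr A\right)(2s^2-1).
\end{equation}
Next let $\alpha=\alpha'$ be normal to the plane. The value is
\begin{equation}\label{Gperp}
\mathcal G_\perp=(\lambda+\mathscr B)s+\left(2\mu+\tfrac12\mathscr A\right)\frac{(1+\kappa^2)s+1-\kappa^2}{2\kappa^2}.
\end{equation}
Since $\lambda+\mu>0$, the polynomial $\mathcal G_\parallel$ is not identically zero, whatever $\mathscr A$ and $\mathscr B$ are.

\begin{lemma}\label{algebra}
Suppose that $c_P=\wt c_P$ and $c_S=\wt c_S$ at a point. Let $p\neq0$ and $\wt p$ be numbers such that
\[
p\rho^{-1}\mathcal G_\parallel=\wt p\,\wt\rho^{-1}\wt{\mathcal G}_\parallel,\qquad p\rho^{-1}\mathcal G_\perp=\wt p\,\wt\rho^{-1}\wt{\mathcal G}_\perp
\]
for all $s$ in an interval. Then $p=\wt p$, $\mathscr A/\rho=\wt{\mathscr A}/\wt\rho$ and $\mathscr B/\rho=\wt{\mathscr B}/\wt\rho$.
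\end{lemma}

\begin{proof}
The ratios $\lambda/\rho$ and $\mu/\rho$ are the same for the two media. The functions $s^2$ and $2s^2-1$ are linearly independent. So \eqref{Gpar} gives first $p=\wt p$, and then the equality of the ratios $(\mathscr A+2\mathscr B)/\rho$. The constant term in \eqref{Gperp} gives the equality of the ratios $\mathscr A/\rho$.
\end{proof}

\subsection{Five P-waves}\label{five}
Let $X$ be the set of tuples of \textit{P}-null covectors $\zeta_j=\omega_j(-1,\theta_j/c_P)$, $0\le j\le4$, with sum zero and $\theta_0\neq\theta_4$. In terms of the $\omega_j$ and $\theta_j$, this set does not depend on the base point.

Given $\zeta_1,\zeta_2,\zeta_3$ and $\theta_4$, the equation $Q_P(\zeta_1+\dots+\zeta_4)=0$ is linear in $\omega_4$. Its leading coefficient is nonzero on $X$, because $\theta_0\ne\theta_4$. Thus $(\omega_1,\omega_2,\omega_3,\theta_1,\dots,\theta_4)$ identifies $X$ with an open dense subset of the connected analytic manifold $\mathbb R^3\times(\mathbb S^2)^4$, and $\omega_4,\omega_0,\theta_0$ are rational functions on it.

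Any five directions in general position occur in $X$. Indeed, the five vectors $(1,\theta_j)\in\mathbb R^4$ then satisfy a linear relation with no zero coefficient.

Call a tuple \emph{regular} if $Q_P$ and $Q_S$ are nonzero at all ten sums $\zeta_{ij}=\zeta_i+\zeta_j$. None of these rational functions vanishes identically. This is clear for $\zeta_{12}$, and follows for the others by relabeling. So the regular tuples are open and dense in $X$.

A sum of three of the covectors is minus the sum of the other two. Hence the amplitude \eqref{amp}, with $m=4$, is defined on regular tuples, and by \eqref{symbol} it is a rational function $\mathcal M(y,\cdot)$ on $X$. We will compute two of its residues.

\begin{lemma}\label{split}
Assume that $c_P=\wt c_P$ at the point considered. Let $\eta$ be \textit{S}-null with direction $e$, let $\Pi$ be the projection onto $e^\perp$, and let $Z$ be a finite set of \textit{P}-null covectors. For all but finitely many unit vectors $\alpha\perp e$, one can write $\eta=\zeta+\zeta'$, with $\zeta,\zeta'$ \textit{P}-null of directions $\theta,\theta'$, so that:
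\begin{enumerate}
\item there is a number $\beta\neq0$, depending only on the directions, with
\begin{equation}\label{PPS}
\Pi\,G(\theta\otimes\theta,\theta'\otimes\theta')e=\beta\mathscr D\alpha,
\end{equation}
and the same formula holds for $\wt G$ and $\wt{\mathscr D}$;
\item $Q_P$, $Q_S$ and $\wt Q_S$ are nonzero on $\zeta+Z$ and on $\zeta'+Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be the frequency of $\eta$. Take $\theta=e\cos\phi+\alpha\sin\phi$ with $0<\phi<\pi/2$ and $\cos\phi\neq\kappa$, and put
\[
\zeta=w(-1,\theta/c_P),\qquad w=\frac{\omega(1-\kappa^2)}{2\kappa(\cos\phi-\kappa)}.
\]
Then $\zeta'=\eta-\zeta$ is \textit{P}-null, with a direction $\theta'=e\cos\phi'+\alpha\sin\phi'$. By \eqref{Gsym}, the left side of \eqref{PPS} is $\alpha$ times
\[
(3\mu+\mathscr A)\cos(\phi-\phi')\sin(\phi+\phi')+\tfrac12(\lambda+2\mathscr B)(\sin2\phi+\sin2\phi').
\]
This equals $\beta\mathscr D$ with $\beta=\cos(\phi-\phi')\sin(\phi+\phi')$.

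Now let $\cos\phi\to\kappa$. Then $|w|\to\infty$, both $\theta$ and $\theta'$ tend to $\theta_*=\kappa e+\sqrt{1-\kappa^2}\,\alpha$, and $\beta\to2\kappa\sqrt{1-\kappa^2}\neq0$. After division by $\pm w$, the covectors in (2) tend to $(-1,\theta_*/c_P)$, at which $Q_S$ and $\wt Q_S$ are nonzero. Finally, $Q_P$ is nonzero on them for large $|w|$ provided $\theta_*$ is not the direction of an element of $Z$. This excludes finitely many $\alpha$.
\end{proof}

\begin{proposition}\label{residues}
Let $\mathscr D(y)\neq0$. Then $\mathcal M(y,\cdot)$ is nonzero on a dense subset of $X$. If moreover $c_P(y)=\wt c_P(y)$, and $\mathcal M(y,\cdot)=\wt{\mathcal M}(y,\cdot)$ on a nonempty open subset of $X$, then the six parameters of the two media agree at $y$.
\end{proposition}

\begin{proof}
Expand \eqref{amp} by means of \eqref{bJ}. Each term contains at most two factors $E(\zeta_{ij})^{-1}$, and these belong to different pairs. The only term containing both $E(\zeta_{12})^{-1}$ and $E(\zeta_{34})^{-1}$ is
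\begin{equation}\label{term}
\rho^{-5/2}\,\mathcal G(b_{12}\otimes\xi_{12},\,b_{34}\otimes\xi_{34},\,\theta_0\otimes\xi_0).
\end{equation}
This term does not involve the remainder in \eqref{stress}. Below, $C$ denotes nonzero numbers that depend only on the covectors. For the first assertion we take the second medium equal to the first.

\emph{The first residue.} Let $\zeta_0,\eta,\eta'$ be a resonant triple, with directions $\theta_0,e,e'$. Use Lemma \ref{split} to write $\eta'=\zeta_3+\zeta_4$, with $Z=\{\zeta_0\}$ and a polarization $\alpha'$. Then write $\eta=\zeta_1+\zeta_2$, with $Z=\{\zeta_0,\zeta_3,\zeta_4\}$ and a polarization $\alpha$. The pairs $(\alpha,\alpha')$ that can be obtained are dense among all pairs of polarizations.

The resulting tuple lies in $X$, and $Q_P,Q_S,\wt Q_S$ are nonzero at the eight sums other than $\zeta_{12}$ and $\zeta_{34}$. Approach it through regular tuples. By \eqref{symbol} and \eqref{PPS},
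\[
Q_S(\zeta_{12})b_{12}\to C\rho^{-1}\mathscr D\alpha,\qquad Q_S(\zeta_{34})b_{34}\to C\rho^{-1}\mathscr D\alpha'.
\]
After multiplication by $Q_S(\zeta_{12})Q_S(\zeta_{34})$, only the term \eqref{term} survives in the limit, and
\begin{equation}\label{res1}
Q_S(\zeta_{12})Q_S(\zeta_{34})\mathcal M\to C\rho^{-9/2}\mathscr D^2\,\mathcal G(\theta_0\otimes\theta_0,\alpha\otimes e,\alpha'\otimes e').
\end{equation}
By \eqref{Gpar} we can make this limit nonzero. So the rational function $\mathcal M$ is not identically zero, which proves the first assertion.

If $\mathcal M=\wt{\mathcal M}$ on an open set, then they are equal as rational functions. Were $\wt c_S(y)\neq c_S(y)$, the function $\wt{\mathcal M}$ would be continuous at the tuples just constructed, and the limit \eqref{res1} would always vanish. Hence $\wt c_S(y)=c_S(y)$. Now \eqref{res1} applies to both media with the same $C$. By density of the pairs $(\alpha,\alpha')$, Lemma \ref{algebra} applies with
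\[
p=\rho^{-3/2}(\mathscr D/\rho)^2,\qquad\wt p=\wt\rho^{-3/2}(\wt{\mathscr D}/\wt\rho)^2.
\]
It gives the equality of $\mathscr A/\rho$ and $\mathscr B/\rho$ for the two media, and hence that of $\mathscr D/\rho\neq0$. Then $p=\wt p$ gives $\rho=\wt\rho$. Thus $\lambda,\mu,\rho,\mathscr A,\mathscr B$ agree at $y$.

\emph{The second residue.} Let $\eta$ be \textit{S}-null with direction $e$. Use Lemma \ref{split} to write $-\eta=\zeta_0+\zeta'$, with a polarization $\alpha'$. The directions $\theta_0,\theta'$ are different, since $Q_P(\eta)\neq0$. Put $\zeta_3=r\zeta'$ and $\zeta_4=(1-r)\zeta'$, with $r$ so large that $Q_P$ and $Q_S$ are nonzero at $\zeta_{03}$ and $\zeta_{04}$. Then write $\eta=\zeta_1+\zeta_2$, with $Z=\{\zeta_0,\zeta_3,\zeta_4\}$ and a polarization $\alpha$ such that $\alpha\cdot\alpha'\neq0$.

At this tuple $\zeta_{12}$ is \textit{S}-null, $\zeta_{34}$ is \textit{P}-null, and the other eight sums are not zeros of $Q_P$ or $Q_S$. By \eqref{Gsym},
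\[
G(\theta'\otimes\theta',\theta'\otimes\theta')\theta'=\mathscr F\theta',\qquad\mathscr F=3\lambda+6\mu+2\mathscr A+6\mathscr B+2\mathscr C.
\]
So $Q_P(\zeta_{34})b_{34}\to C\rho^{-1}\mathscr F\theta'$ as we approach the tuple. By \eqref{PPS} we also have
\[
\mathcal G(\alpha\otimes e,\theta'\otimes\theta',\theta_0\otimes\theta_0)=C\mathscr D\,\alpha\cdot\alpha'.
\]
Therefore
\[
Q_S(\zeta_{12})Q_P(\zeta_{34})\mathcal M\to C\rho^{-9/2}\mathscr D^2\mathscr F.
\]
The same holds for the second medium, so $\mathscr F=\wt{\mathscr F}$ and $\mathscr C=\wt{\mathscr C}$ at $y$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}
This section uses only the first and second order linearizations of the data.

\subsection{Unique continuation}
We use the theorem of Eller, Isakov, Nakamura and Tataru \cite{EINT}, which builds on \cite{Ta}; see also \cite{Be}. It states that a smooth solution of $\mathcal Lw=0$, with time-independent coefficients, that vanishes on one side of a smooth hypersurface vanishes near every point at which $Q_P$ and $Q_S$ are nonzero on the conormal. We need the following standard consequence.

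\begin{lemma}\label{UCP}
Let $V_0\subset V\subset\mathbb R^3$ be open sets on which $\mathcal L$ is defined. Let $\ell(x)$ be the infimum of the $g_S$-lengths of paths in $V$ from $V_0$ to $x$. Let $R>0$, and suppose that a distribution $w$ satisfies $\mathcal Lw=0$ in
\[
\mathcal V=\{(t,x):x\in V,\ |t-t_0|+\ell(x)<R\}.
\]
If $w$ vanishes where $x\in V_0$, then $w=0$ in $\mathcal V$.
\end{lemma}

\begin{proof}
Mollifying $w$ in $t$ decreases $R$ by an arbitrarily small amount. The result is smooth, by elliptic regularity for $\nabla\cdot S^L$. So we may assume that $w$ is smooth.

Let $z\in V$ and $R'\le R-\ell(z)$, and suppose that $w$ vanishes near $\{|t-t_0|<R'\}\times\{z\}$. Let $d(x)$ be the $g_S$-distance from $z$, and let $r$ be smaller than the injectivity radius of $V$ at $z$. We claim that $w$ vanishes in the set
\[
\{d(x)<r,\ |t-t_0|+d(x)<R'\}\subset\mathcal V.
\]
Given $(t_1,x_1)$ in this set, choose a smooth function $\psi$ on a compact subinterval of $\{|t-t_0|<R'\}$ that vanishes at the endpoints and satisfies
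\[
0\le\psi<r,\qquad|\psi'|<1,\qquad\psi(t_1)>d(x_1).
\]
Suppose that one of the compact sets $\{d(x)\le s\psi(t)\}$, $0\le s\le1$, meets $\supp w$, and take the least such $s$. Then $s>0$, and $d>0$ at a point of contact. The surface $d(x)=s\psi(t)$ is smooth there, and its conormal satisfies $c_P^2|\xi|^2>c_S^2|\xi|^2=1>\tau^2$. This contradicts the quoted theorem, so the claim holds.

The lemma follows by applying the claim at finitely many successive points of a path from $V_0$ to $x$.
\end{proof}

\subsection{An integral identity for interior sources}
Assume $\Lambda_{\Gamma,T}=\wt\Lambda_{\Gamma,T}$. The linearized maps then agree on $(0,T)\times\Gamma$. By Rachele's theorem \cite{R1}, in the local form used in the proof of \cite[Theorem 2]{SUV}, this implies that $\lambda,\mu,\rho$ agree with $\wt\lambda,\wt\mu,\wt\rho$ to infinite order on $\Gamma$.

Push $\partial\Omega$ slightly outwards near a chosen point of $\Gamma$. This gives a smooth domain $\Omega'\supset\Omega$ such that $\Gamma_0=\partial\Omega\cap\Omega'$ contains the chosen point and $\overline{\Gamma_0}\subset\Gamma$. Extend the linear parameters of both media smoothly, by the same functions, to $V_0=\Omega'\setminus\overline\Omega$. The nonlinear parameters are not extended.

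Let $K$ be the closure of the set of points of $\Omega$ at which one of the six parameters differs. Put $V=\Omega'\setminus K$, and define $\ell$ and $\mathcal V$ as in Lemma \ref{UCP} with $R=T/2$.

For $F\in C_c^\infty((0,T)\times\Omega')$, let $u_F$ and $v_F$ solve $\mathcal Lu_F=\mathcal Lv_F=F$ in $(0,T)\times\Omega'$ with zero Dirichlet data. Here $u_F$ vanishes near $t=0$ and $v_F$ vanishes near $t=T$. Define
\[
\begin{split}
\mathcal B(F,F_0)&=\int_0^T\!\!\int_{\Omega'}u_F\cdot F_0\,\dd x\,\dd t=\int_0^T\!\!\int_{\Omega'}F\cdot v_{F_0}\,\dd x\,\dd t,\\
\mathcal I(F_1,F_2,F_0)&=\int_0^T\!\!\int_\Omega\mathcal G(\nabla u_{F_1},\nabla u_{F_2},\nabla v_{F_0})\,\dd x\,\dd t.
\end{split}
\]

\begin{lemma}\label{transfer}
We have $\mathcal I(F_1,F_2,F_0)=\wt{\mathcal I}(F_1,F_2,F_0)$ for all $F_j\in C_c^\infty(\mathcal V)$.
\end{lemma}

\begin{proof}
First let $F$ be supported over $V_0$. The trace of $u_F$ on $\partial\Omega$ is supported over $\overline{\Gamma_0}$. Replace $u_F$ in $\Omega$ by the solution of the second linear equation with the same trace. The displacements and the tractions match across $\Gamma_0$, so the resulting function is $\wt u_F$. Hence $u_F$ and $\wt u_F$ agree over $V_0$ and have the same trace on $\partial\Omega$. By time reversal the same is true of $v_F$ and $\wt v_F$. Together with \eqref{identity}, this gives $\mathcal B=\wt{\mathcal B}$ and $\mathcal I=\wt{\mathcal I}$ for sources supported over $V_0$.

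We now enlarge the supports one argument at a time. Fix all arguments but one in $C_c^\infty(\mathcal V)$. As a function of the remaining argument, $\mathcal B-\wt{\mathcal B}$ or $\mathcal I-\wt{\mathcal I}$ is a distribution $w$ on $\mathcal V$. We claim that $\mathcal Lw=0$. To test this, let $\phi\in C_c^\infty(\mathcal V)$ and $F=\mathcal L\phi=\wt{\mathcal L}\phi$. Then
\[
u_F=\wt u_F=v_F=\wt v_F=\phi.
\]

For $\mathcal B-\wt{\mathcal B}$ this proves the claim. Two applications of Lemma \ref{UCP}, one for each argument, give $\mathcal B=\wt{\mathcal B}$ on $C_c^\infty(\mathcal V)$. In other words,
\[
u_F=\wt u_F\quad\text{and}\quad v_F=\wt v_F\quad\text{in }\mathcal V,\qquad\text{for all }F\in C_c^\infty(\mathcal V).
\]

Now insert $F=\mathcal L\phi$ in any argument of $\mathcal I-\wt{\mathcal I}$. Both integrands are supported in $\supp\phi$. On this set the other two waves agree for the two media, and $\mathcal G=\wt{\mathcal G}$ where $x\in\Omega$. So the claim holds again. Three applications of Lemma \ref{UCP} finish the proof.
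\end{proof}

The main step is the following local statement, which is proved in the next three subsections.

\begin{proposition}\label{local}
Let $B\subset V$ be an open ball with $\overline B\subset\Omega'$ and $\sup_B\ell<T/2$, and let $x_0\in\partial B$. Suppose that either $x_0\in\Omega$, or $x_0\in\Gamma_0$ and $B\subset V_0$. Then $x_0\notin K$.
\end{proposition}

\subsection{Uniqueness of the wavespeeds}
We use the notation of Section \ref{twins}. Put $I=(t_0-\delta,t_0+\delta)$, with $\delta$ so small that $I\times B\subset\mathcal V$ and the rays stay over $\Omega'$ during $\overline I$.

For $(y,\theta,e)$ near $(x_0,\mathbf n,\mathbf n)$, consider the resonant triple \eqref{triple} at $y$. Its third direction $e'$ is near $-\mathbf n$. Let $U^1$ be an incoming \textit{P}-beam, $U^2$ an incoming \textit{S}-beam and $U^0$ an outgoing \textit{S}-beam. They pass through $(t_0,y)$ with the covectors of the triple, in the directions $\theta$, $e$ and $e'$ respectively.

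Let $\chi_1=\chi_2$ increase from $0$ to $1$ inside $(t_0-\delta,t_0-\delta/2)$, and let $\chi_0(t)=\chi_1(2t_0-t)$. The sources
\[
F_j=[\mathcal L,\chi_j]U^j\in C_c^\infty(I\times B)
\]
are the same for the twin beams. By the energy estimates, $u^1=u_{F_1}$, $u^2=u_{F_2}$ and $u^0=v_{F_0}$ satisfy \eqref{approx}. The solutions for the second medium satisfy \eqref{approx} with the twin beams. By Lemma \ref{transfer}, $\mathcal I=\wt{\mathcal I}$.

Let $y\in\Omega$, and choose the polarizations of \eqref{Gpar}. For a dense set of $(\theta,e)$ we have $\mathcal G_\parallel\neq0$, so $\varrho^{-1}\mathcal I$ has a nonzero limit by Lemma \ref{asym}(2). The twins of $\vartheta_1$ and $\vartheta_2$ must then meet. Otherwise we could take the twin beams with disjoint supports, and Lemma \ref{asym}(1) would give $\varrho^{-1}\wt{\mathcal I}\to0$.

If $x_0\in\Gamma_0$, we must also consider $y\notin\overline\Omega$. In this case $\mathbf n=-\nu(x_0)$, so the incoming rays stay outside $\Omega$ up to time $t_0$. Their twins therefore meet at $(t_0,y)$.

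Lemma \ref{rigid} now applies with the types $P$ and $S$ and with $\theta_1^*=\theta_2^*=\mathbf n$. We conclude that $c_P=\wt c_P$ and $c_S=\wt c_S$ near $x_0$.

\subsection{Determination of $\rho$, $\mathscr A$ and $\mathscr B$}
Let $y\in\Omega$ be close to $x_0$. Near $(t_0,y)$ the twin beams now have the same rays, phases, factors $h_j$ and polarizations as the original ones. Lemma \ref{asym}(2) applies to both media with the same constant, so $\mathcal M=\wt{\mathcal M}$. By \eqref{amp},
\[
\rho^{-3/2}\mathcal G_\parallel=\wt\rho^{-3/2}\wt{\mathcal G}_\parallel,\qquad\rho^{-3/2}\mathcal G_\perp=\wt\rho^{-3/2}\wt{\mathcal G}_\perp
\]
at $y$, for all $s$ in an interval. Lemma \ref{algebra}, with $p=\rho^{-1/2}$ and $\wt p=\wt\rho^{-1/2}$, shows that $\lambda,\mu,\rho,\mathscr A,\mathscr B$ agree at $y$.

\subsection{Determination of $\mathscr C$}
Shrink $B$, keeping $x_0$ on its boundary, and then shrink $\delta$. We arrange that, during $I$, waves generated in $I\times B$ stay in the neighborhood of $x_0$ where the five parameters agree. These waves are then the same for both media. Let $\sigma=\mathscr C-\wt{\mathscr C}$ in $\Omega$, and $\sigma=0$ elsewhere. By Lemma \ref{transfer} and \eqref{trilinear},
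\begin{equation}\label{Cid}
\int_I\int_{\Omega'}\sigma\,(\nabla\cdot u_{F_1})(\nabla\cdot u_{F_2})(\nabla\cdot v_{F_0})\,\dd x\,\dd t=0,\qquad F_j\in C_c^\infty(I\times B).
\end{equation}

Let $y\in\Omega$ be close to $x_0$. Let $U$ be a \textit{P}-beam along the incoming ray $(t,\gamma(t))$ through $(t_0,y)$ with direction $\mathbf n$. Take $F_1=[\mathcal L,\chi_1]U$ and $F_2=\overline{F_1}$, and keep $F_0$ fixed. By Lemma \ref{GB}, for each $t$,
\[
\varrho^{-1/2}|\nabla\cdot U(t,x)|^2\longrightarrow k(t)\,\delta_{\gamma(t)}(x)
\]
as measures, with $k$ continuous and positive. Moreover $\sigma$ is bounded, and it is continuous at $\gamma(t)$ for all but at most one $t$. So \eqref{Cid} gives
\begin{equation}\label{line}
\int_Ib(t)\,(\nabla\cdot v_{F_0})(t,\gamma(t))\,\dd t=0,\qquad b(t)=\chi_1(t)^2k(t)\sigma(\gamma(t)).
\end{equation}

The integral in \eqref{line}, as a function of $F_0\in C_c^\infty(I\times\Omega')$, defines a distribution $w$. It vanishes in $I\times B$. Testing with $F_0=\mathcal L\phi$ shows that
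\[
\mathcal Lw=-\nabla\mathfrak m,\qquad\mathfrak m=b(t)\,\delta_{\gamma(t)}(x).
\]
Let $\Sigma$ be the arc $\gamma(\overline I)$. Apply Lemma \ref{UCP} to the sets $B\setminus\Sigma\subset\Omega'\setminus\Sigma$, with $R=\delta$. Removing an arc from a three-dimensional domain does not change distances. Therefore
\[
w=0\quad\text{in }\{|t-t_0|<\delta/2\}\times(Y'\setminus\Sigma),
\]
where $Y'$ is the set of points of $\Omega'$ at $g_S$-distance less than $\delta/2$ from $B$. This is a neighborhood of $x_0$ that does not depend on $y$, and we may assume $y\in Y'$.

For $\psi\in C_c^\infty(\{|t-t_0|<\delta/2\})$ put $w_\psi=\int w\psi\,\dd t$ and $\mathfrak m_\psi=\int\mathfrak m\psi\,\dd t$. Then
\[
\nabla\cdot S^L(x,\nabla w_\psi)=\rho\,w_{\psi''}+\nabla\mathfrak m_\psi.
\]
The finite measure $\mathfrak m_\psi$ lies in $H^{-2}(\mathbb R^3)$. Since $w$ has finite order, all the $w_\psi$ lie in one space $H^{-N}_{\mathrm{loc}}$. Repeated use of elliptic regularity gives $w_\psi\in H^{-1}_{\mathrm{loc}}$ for every $\psi$.

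In $Y'$ the distribution $w_\psi$ is supported on $\Sigma$. A smooth arc in $\mathbb R^3$ has zero $H^1$-capacity, so it supports no nonzero element of $H^{-1}_{\mathrm{loc}}$. Hence $w_\psi=0$ in $Y'$ for every $\psi$, and then $\nabla\mathfrak m_\psi=0$ in $Y'$. As $\mathfrak m_\psi$ is supported on $\Sigma$, it vanishes in $Y'$. Thus $b=0$ near $t_0$, that is, $\mathscr C(y)=\wt{\mathscr C}(y)$. This proves Proposition \ref{local}.

\subsection{Layer stripping}
Let $x\in\Omega$ satisfy $d_S(x,\Gamma)<T/2$. There is a path of $g_S$-length less than $T/2$ from a point of $\Gamma$ to $x$, which lies in $\Omega$ except for its initial point. Choose $\Omega'$ so that the initial point belongs to $\Gamma_0$. Proposition \ref{local}, applied to small exterior tangent balls, gives $K\cap\Gamma_0=\emptyset$.

Suppose that the path meets $K$, and let $x_1\in\Omega$ be the first point at which it does. Take a point $z$ on the path shortly before $x_1$. Let $B$ be the largest open ball centered at $z$ that is disjoint from $K$. If $z$ is close enough to $x_1$, then $\overline B\subset\Omega$ and $\sup_B\ell<T/2$. But $\partial B$ contains a point of $K$, which contradicts Proposition \ref{local}. Hence $x\notin K$.

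The last assertion of the theorem follows by continuity, since a level set of $d_S(\cdot,\Gamma)$ has empty interior. \qed

\section{Proof of Theorem \ref{thm2}}\label{proof2}
Let $K$ again be the closure of the set where the six parameters differ. Suppose, for a contradiction, that $K$ is nonempty and
\[
s_0:=d_P(K,\partial\Omega)<T/2.
\]
By Theorem \ref{thm1}, $s_0>0$. So we can extend the linear parameters of both media to $\mathbb R^3$ by the same functions, constant outside a compact set.

\subsection{Construction of the five waves}
Choose $x_0\in K$ and $z\in\partial\Omega$ with $d_P(x_0,z)=s_0$. A shortest path between them is the geodesic $\gamma_*$ normal to $\partial\Omega$ at $z$. Parametrize it so that $\gamma_*(t_0-s_0)=z$ and $\gamma_*(t_0)=x_0$, and let $\mathbf n$ be its direction at $x_0$. It does not meet $K$ before $x_0$. The media agree off $K$, so we also have $\wt d_P(K,\partial\Omega)=s_0$. For both metrics, $\gamma_*$ is the unique shortest path from $z$ to $x_0$.

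For small $r$, the open geodesic ball with center $\gamma_*(t_0-r)$ and radius $r$ avoids $K$. It contains a Euclidean ball $B$ with $x_0\in\partial B$ and outer normal $\mathbf n$ there. We use the notation of Section \ref{twins} for this ball, with $\delta<s_0$.

Fix a small $\epsilon>0$ with $s_0+3\epsilon<T/2$. We consider incoming \textit{P}-rays on $[t_0-s_0-\epsilon,t_0+\delta]$ and outgoing ones on $[t_0-\delta,t_0+s_0+\epsilon]$. If $\Theta$ and $Y$ are small, they have the following properties.

(a) \emph{An incoming ray crosses $\partial\Omega$ once, transversally and near $(t_0-s_0,z)$. It avoids $K$, and coincides with its twin, for $t\le t_0-\delta/2$.} This holds for $\gamma_*$ and is stable under perturbation. Outgoing rays have the time-reversed property.

(b) \emph{Two different incoming rays through $(t_0,y)$ do not meet before $t_0$.} Indeed, the exterior point $\gamma_*(t_0-s_0-3\epsilon)$ is at distance $3\epsilon$ from $\overline\Omega$, so $\gamma_*$ is minimizing from that point to $x_0$. The distance to the cut locus is continuous. Hence the nearby geodesics issued backwards from $y$ are minimizing for a length $s_0+2\epsilon$, and they do not meet within the length $s_0+\epsilon$.

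(c) \emph{No signal of speed at most $c_P$ starting from an incoming ray at a time in $[t_0+\delta/2,t_0+\delta]$ can reach a fixed small neighborhood of $(t_0+s_0,z)$.} Indeed, for $0<r\le\delta$ the triangle inequality gives
\[
r+d_P(\gamma_*(t_0+r),z)\ge s_0.
\]
Equality would give a shortest path from $x_0$ to $z$ with initial direction $\mathbf n$, whereas the unique one has initial direction $-\mathbf n$. So the inequality is strict, uniformly for $\delta/2\le r\le\delta$, and it remains strict for nearby rays. The same argument applies to the twins with the speed $\wt c_P$. Outgoing rays and their twins have the time-reversed property.

We take $\Theta$ and $Y$ so small that the boundary crossings in (a) lie inside the neighborhoods in (c).

By Section \ref{five}, there is a tuple in $X$ that is regular at $x_0$ and has $\theta_1,\dots,\theta_4\in\Theta$ and $\theta_0\in-\Theta$. Its five directions are distinct. By (b) and the choice of $\delta$, the four incoming rays through $(t_0,x_0)$ with these directions meet pairwise only at that point. The same is true of their twins, which pass through $(t_0,x_0)$ with the same covectors. At $x_0$ we have $E=\wt E$, and $E(\zeta_J)$ is invertible for $|J|=2,3$.

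By compactness, there is a neighborhood $X_0$ of this tuple such that the following holds after $Y$ is shrunk. For $y\in Y$ and any tuple in $X_0$, sufficiently thin beams $U^0,\dots,U^4$ through $(t_0,y)$ with these covectors satisfy (N), and so do their twins. Here $\chi_1=\dots=\chi_4$ decreases from $1$ to $0$ inside $(t_0+\delta/2,t_0+\delta)$, and $\chi_0(t)=\chi_1(2t_0-t)$. The beams are extended by zero in $(0,T)\times\Omega$.

\subsection{Determination of the six parameters}
Let $f_j$ be the trace of $\chi_jU^j$ on $(0,T)\times\partial\Omega$. By (a), the twin beams have the same traces. Hence \eqref{identity}, with $m=4$, gives $\mathcal I=\wt{\mathcal I}$.

The solutions $u^j$ with these boundary values need not satisfy \eqref{approx}, since they are not cut off. Let $u^j_\flat$ have the same boundary and initial or final data as $u^j$, and solve
\[
\mathcal Lu^j_\flat=F_j:=[\mathcal L,\chi_j]U^j.
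\]
These functions satisfy \eqref{approx} with $I=(0,T)$. Define $u^J_\flat$ from them by \eqref{hier}. We claim that $\mathcal I$ is unchanged when every $u$ is replaced by $u_\flat$.

To see this, use the finite speed of propagation, with past and future referring to the speed $c_P$. The difference $u^0-u^0_\flat$ is supported in the past of $\supp F_0$. All the $u^J$ are supported in the future of $\bigcup_{j\ge1}\supp f_j$. These two sets are disjoint by (c), so we may replace $u^0$ by $u_\flat^0$.

Next, by induction on $|J|$, the difference $u^J-u^J_\flat$ is supported in the future of $\bigcup_{j\ge1}\supp F_j$. This set does not meet $\supp f_0$, by (c). It does not meet $\supp F_0$ either, because $F_0$ is supported in $\{t<t_0\}$. So $u^0_\flat$ vanishes on it, and the claim follows. The same argument works for the second medium. Thus Lemma \ref{asym} applies to both $\mathcal I$ and $\wt{\mathcal I}$.

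Let $y\in Y$ satisfy $\mathscr D(y)\neq0$. By Proposition \ref{residues}, $\mathcal M(y,\cdot)\neq0$ on a dense subset of $X_0$. For these tuples $\varrho^{-3}\mathcal I$ has a nonzero limit, so the twins of $\vartheta_1$ and $\vartheta_2$ meet, by Lemma \ref{asym}(1). By (a) and (b), they meet during $[t_0-\delta,t_0+\delta]$.

Such points $y$ are dense in $Y$, and $\theta_1,\theta_2$ are among the coordinates on $X$. Therefore Lemma \ref{rigid} applies, with both types equal to $P$ and with $\theta_1^*\neq\theta_2^*$. We obtain $c_P=\wt c_P$ near $x_0$.

For $y$ close to $x_0$, the twin beams now have the same rays, phases and factors $h_j$ as the original ones near $(t_0,y)$. Lemma \ref{asym}(2) gives
\[
\mathcal M(y,\cdot)=\wt{\mathcal M}(y,\cdot)\quad\text{on }X_0.
\]
By Proposition \ref{residues}, the six parameters agree at $y$ whenever $\mathscr D(y)\neq0$. By density they agree in a neighborhood of $x_0$, which contradicts $x_0\in K$. This proves the first assertion of Theorem \ref{thm2}. By continuity, it also proves uniqueness in $\overline\Omega$ when $T\ge2\sup_\Omega d_P(\cdot,\partial\Omega)$.

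\subsection{Optimality of the observation time}
\begin{proof}[Proof of Proposition \ref{sharp}]
We first record the finite speed of propagation for \eqref{ibvp}. Let $\eta>0$, and let $\psi$ be Lipschitz on $\overline\Omega$ with $(1+\eta)c_P|\nabla\psi|\le1$. Suppose that two sufficiently small functions solve the differential equation in $\{t<\psi(x)\}$, with the same initial and boundary values there. Then they agree in this set.

Indeed, their difference satisfies $\rho\,\partial_t^2w=\nabla\cdot(A\nabla w)$, where $A$ is a symmetric tensor close to $S^L$. Adding $\mu((\tr H)I-H^T)$ to $AH$ changes the equation only by first order terms. The new tensor $A'$ is close to
\[
H\mapsto\mu H+(\lambda+\mu)(\tr H)I.
\]
So it is positive definite, and it satisfies
\[
A'(v\otimes\xi):(v\otimes\xi)\le\rho(1+\eta)^2c_P^2|v|^2|\xi|^2.
\]
By the Cauchy--Schwarz inequality, the energy flux through $\{t=\psi(x)\}$ has the favorable sign. Gronwall's inequality then gives $w=0$.

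Now take
\[
\psi=(1+\eta)^{-1}\min\{d_P(\cdot,\Gamma),\,d_P(B,\Gamma)\},
\]
with $\eta$ so small that $\psi>T/2$ on $B$. Since $\psi$ is constant on $B$, it satisfies the gradient bound for both media. Let $u$ and $\wt u$ be the solutions with a small boundary value $f$ supported over $\Gamma$.

Comparison with the zero solution gives $u=0$ in $\{t<\psi(x)\}$. So $u$ vanishes in the part of $\{t<T-\psi(x)\}$ that lies over $B$. It therefore solves the equation of the second medium in all of $\{t<T-\psi(x)\}$, and hence $u=\wt u$ there. This set contains a neighborhood of $(0,T)\times\Gamma$, so the tractions agree.
\end{proof}

If $T<2\sup_\Omega d_P(\cdot,\partial\Omega)$, there is a closed ball $B\subset\Omega$ with $d_P(B,\partial\Omega)>T/2$. Changing any of the six parameters inside $B$ leaves the data unchanged, by Proposition \ref{sharp}. This completes the proof of Theorem \ref{thm2}. \qed

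\end{document}
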